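\documentclass[12pt,journal,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\eu}{\mathrm{e}}
\newcommand{\mug}{{\mathsf{I_g}}}
\newcommand{\snr}{{\mathsf{SNR}}}
\newcommand{\inr}{{\mathsf{INR}}}
\newcommand{\gap}{{\mathsf{gap}}}
\newcommand{\D}{{\mathsf{D}}}
\newcommand{\Ls}{{\mathsf{L}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{On the Cost of Not Knowing the Interfering Codebook in the Two-user Gaussian Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver is called \emph{oblivious} when it does not know the codebook of the interfering transmitter. Dytso, Tuninetti and Devroye showed that one oblivious receiver costs the symmetric real Gaussian interference channel at most $3.34$ bits per channel use per user. This paper shows that the cost is at most $0.42$ bit, for all channel gains and over the whole capacity region. If both receivers are oblivious, so that both treat interference as noise, the cost is at most $0.57$ bit. In strong interference these bounds become $0.15$ and $0.37$ bit. A converse shows that the cost is not zero: for the symmetric channel with $\inr=\snr^\alpha$, $1<\alpha<2$, the cost of one oblivious receiver at high SNR lies between $0.096$ and $0.105$ bit. The schemes use discrete Gaussian inputs on randomly shifted one-dimensional lattices, and their analysis does not distinguish between interference regimes.
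\end{abstract}

\section{Introduction}

The Han--Kobayashi scheme \cite{HK} achieves the capacity region of the real two-user Gaussian Interference Channel (G-IC) to within $1/2$ bit per user \cite{ETW}. It asks each receiver to decode part of the interference, and so to know the other user's codebook. Systems that share a band without having been designed together may lack this knowledge. We ask how much rate they must give up.

Oblivious terminals were modeled in \cite{SSSK,SES}. Dytso, Tuninetti and Devroye \cite{DTD} studied the G-IC with one Oblivious Receiver (G-IC-OR). Using the sum of a Pulse Amplitude Modulation (PAM) input and a Gaussian input, they proved that the symmetric G-IC-OR is within $\frac12\log_2(12\pi\eu)\approx3.34$ bits of the outer bound of \cite{ETW} for the classical G-IC \cite[Theorem 14]{DTD}. They left open the asymmetric channel and the case of two oblivious receivers.

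For two oblivious receivers, the same authors later obtained, without time sharing and for symmetric and some asymmetric channels, gaps that are either constant or of order $\log\log\snr$ outside an outage set \cite{DTD2}. They also noted that a gap of $18.6$ bits follows from the deterministic approximation in \cite{BT}. Qiu, Huang and Yuan \cite{QHY} proved a constant gap for all real gains with multi-layer PAM inputs. The existence of a constant gap is therefore known, and our concern is its size. To our knowledge, no earlier argument gives a uniform gap below one bit.

We replace PAM by a discrete Gaussian distribution on a randomly shifted lattice. Such inputs were used for point-to-point coding by Campello, Dadush and Ling \cite{CDL}, following \cite{LB}, and we borrow their observation that the input is exactly Gaussian when averaged over the shift. Each achievable rate is then bounded by a Gaussian Han--Kobayashi rate minus a penalty, which we express through the capacity of the mod-$\mathbb Z$ Gaussian channel of \cite{FTC}. Discrete Gaussians also arise for the Gaussian channel with a fixed input entropy at high SNR \cite{GST}; here the entropy must grow with the SNR.

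Section~\ref{sec:model} gives the model. Sections~\ref{sec:outer} and~\ref{sec:tool} prepare an outer bound and the properties of the penalty. The contributions are the following.
\begin{enumerate}
\item In Section~\ref{sec:ach}, Corollary~\ref{cor:one} and Theorem~\ref{thm:two} show that, for every power split, the Gaussian Han--Kobayashi region is achievable to within $0.15$ bit with one oblivious receiver and $0.37$ bit with two.
\item In Section~\ref{sec:high}, Theorem~\ref{thm:high} shows that the loss need not vanish at high SNR. For the symmetric G-IC-OR with $1<\alpha<2$ it determines the loss to within $0.01$ bit.
\item In Section~\ref{sec:finite}, Theorem~\ref{thm:main} is the main result. For all gains, the classical capacity region is achievable to within $0.42$ bit with one oblivious receiver and $0.57$ bit with two. Measured against the outer bound used in \cite{DTD}, the constant $3.34$ becomes $0.65$.
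\end{enumerate}
Section~\ref{sec:concl} lists what remains open, and the Appendix proves the numerical estimates.

\section{Channel Model}
\label{sec:model}

\subsection{Notation}
\begin{itemize}
\item Rates and entropies are in nats unless marked as bits.
\item $\mug(x):=\frac12\ln(1+x)$ and $[x]^+:=\max(x,0)$.
\item The indices $i,j$ denote the two users, so that $\{i,j\}=\{1,2\}$.
\item The differential entropy of a variable reduced modulo $1$ is taken on $[0,1)$. It is never positive.
\item A region $\cC$ is \emph{within $g$ of} $\cR\subseteq\mathbb R^2$ if $([R_1-g]^+,[R_2-g]^+)\in\cC$ for all $(R_1,R_2)\in\cR$.
\end{itemize}

\subsection{The Gaussian Channel with Oblivious Receivers}
The channel is
\begin{align}
Y_i=h_{ii}X_i+h_{ij}X_j+Z_i,\qquad Z_i\sim\mathcal N(0,1),
\end{align}
with real gains and the average power constraints $\frac1n\E\|X_i^n\|^2\le1$. We put $\snr_i:=h_{ii}^2$ and $\inr_i:=h_{ji}^2$. Thus $\inr_i$ measures the interference \emph{created} by user $i$. The interference is \emph{strong} if $\inr_i\ge\snr_i$ for both users.

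We use the codes with time sharing of \cite{SES,DTD}. All nodes know a time-sharing sequence $Q^n$, and each transmitter selects its codebook at random. If receiver $j$ is oblivious, it is not told the selection of transmitter $i$, and the law of $X_i^n$ given $Q^n$ must be a product $\prod_tP_{X_i|Q}(x_{it}|q_t)$. Let $\cC_0$ be the classical capacity region, $\cC_1$ the capacity region when receiver 2 is oblivious, and $\cC_2$ the one when both are. These regions are closed and convex, and $\cC_2\subseteq\cC_1\subseteq\cC_0$. For $m=1,2$, let $\gap_m$ be the least $g\ge0$ such that $\cC_m$ is within $g$ of $\cC_0$.

We need the following known facts.

\begin{prop}[{\cite[Proposition 3 and Theorem 2]{DTD}, \cite{SES}}]
\label{prop:known}
Consider distributions $P_QP_{X_1|Q}P_{U_2X_2|Q}$ with $\E X_1^2\le1$ and $\E X_2^2\le1$.
\begin{enumerate}
\item For each of them, $\cC_1$ contains the non-negative pairs with
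\begin{gather*}
R_1\le I(X_1;Y_1|U_2,Q),\qquad R_2\le I(X_2;Y_2|Q),\\
R_1+R_2\le I(X_1,U_2;Y_1|Q)+I(X_2;Y_2|U_2,Q).
\end{gather*}
\item For each of them, $\cC_2$ contains the non-negative pairs with $R_i\le I(X_i;Y_i|Q)$, $i=1,2$.
\item $\cC_1$ lies in the closure of the union, over these distributions, of the sets
$\{R_1\le I(X_1;Y_1|X_2,Q),\ R_2\le I(X_2;Y_2|Q)\}$.
\end{enumerate}
\end{prop}

We may let $Q$ be continuous. The rates and powers above are finitely many averages over $Q$, so by Carath\'eodory's theorem a finite $Q$ gives the same values.

\subsection{A Family of Rate Regions}
For a power split $(p_1,p_2)\in[0,1]^2$ let
\begin{align}
X_i=\sqrt{1-p_i}\,U_i+\sqrt{p_i}\,V_i,\qquad U_1,U_2,V_1,V_2\ \text{independent }\mathcal N(0,1).
\label{eq:inputs}
\end{align}
With $N_i:=1+p_j\inr_j$, define
\begin{align*}
a_i&:=I(X_i;Y_i|U_1,U_2)=\tfrac12\ln\tfrac{N_i+p_i\snr_i}{N_i},&
b_i&:=I(X_i;Y_i|U_j)=\tfrac12\ln\tfrac{N_i+\snr_i}{N_i},\\
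c_i&:=I(X_i,U_j;Y_i|U_i)=\tfrac12\ln\tfrac{1+\inr_j+p_i\snr_i}{N_i},&
d_i&:=I(X_i,U_j;Y_i)=\tfrac12\ln\tfrac{1+\inr_j+\snr_i}{N_i}.
\end{align*}
By the chain rule,
\begin{equation}
\begin{gathered}
I(U_i;Y_i)=d_i-c_i,\qquad I(U_j;Y_i)=d_i-b_i,\qquad I(U_1,U_2;Y_i)=d_i-a_i,\\
I(U_i;Y_i|U_j)=b_i-a_i,\qquad I(U_j;Y_i|U_i)=c_i-a_i.
\end{gathered}
\label{eq:chain}
\end{equation}
For $\Delta\ge0$, let $\cR(\Delta)$ be the set of $(R_1,R_2)\in\mathbb R^2$ such that, for some power split and some real $r_1,r_2$,
\begin{align}
R_i\le\min\{a_i+r_i,\ \ b_i+\Delta,\ \ c_i+r_i-r_j+\Delta,\ \ d_i-r_j\},\qquad i=1,2.
\label{eq:R}
\end{align}

\begin{rem}
\label{rem:HK}
For $\Delta=0$, the conditions on $r_1,r_2$ are $R_i-a_i\le r_i\le d_j-R_j$ and $R_1-c_1\le r_1-r_2\le c_2-R_2$. Eliminating $r_1,r_2$ from \eqref{eq:R} therefore leaves
\begin{align*}
R_i\le b_i,\qquad R_1+R_2\le\min\{a_i+d_j,\ c_1+c_2\},\qquad 2R_i+R_j\le a_i+d_i+c_j,
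\end{align*}
for $i=1,2$. This is the Han--Kobayashi region with Gaussian inputs, in the form given in \cite{CMGE}.
\end{rem}

\begin{rem}
\label{rem:edge}
To prove that $\cC_m$ is within $g\ge\Delta$ of $\cR(\Delta)$, it suffices to treat pairs with $R_1,R_2>g$. Otherwise one user may stay silent, and the other achieves $\mug(\snr_i)\ge b_i\ge R_i-g$.
\end{rem}

\section{Outer Bound}
\label{sec:outer}

Starting from the half-bit approximation of \cite{ETW} would leave no room for a total gap below $1/2$ bit. We therefore compare $\cC_0$ directly with the regions $\cR(\Delta)$. The argument is close in spirit to the comparisons with Gaussian inputs in \cite{ZE,BS}. Let
\begin{align*}
\Gamma:=\frac{\eu}{\eu-1},\quad \Gamma':=2-\frac1\eu,\quad
\gamma_0:=\frac14\ln\Gamma'<0.1225,\quad \Delta_0:=\frac12\ln\Gamma-\gamma_0\in(0,0.1069).
\end{align*}

\begin{prop}
\label{prop:outer}
If $(R_1,R_2)\in\cC_0$ and $\zeta>0$, then $(R_1-\gamma_0-\zeta,\,R_2-\gamma_0-\zeta)\in\cR(\Delta_0)$.
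\end{prop}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:outer}]
By Fano's inequality there are $n$ and independent $X_1^n,X_2^n$, obeying the power constraints, with $R_i-\zeta\le\frac1nI(X_i^n;Y_i^n)$. Let $Z^n$ be an independent standard Gaussian vector and put
\begin{align*}
w_i(s):=\exp\Big(\tfrac2nI(X_i^n;\sqrt s\,X_i^n+Z^n)\Big).
\end{align*}
This function is non-decreasing, and $1\le w_i(s)\le1+s$. The entropy power $N(t)$ of $X_i^n+\sqrt t\,Z^n$ is concave in $t$ \cite{Costa}, so $w_i(s)=sN(1/s)$ is concave too.

\paragraph{The power split}
The tangent to $w_i$ at $s=\inr_i$ has intercept at least $1$ and slope in $[0,1]$. Write it as $A_i(1+p_is)$ with $p_i\in[0,1]$; if $\inr_i=0$, take $A_i=p_i=1$ instead. If $p_i\inr_i>\eu-1$, lower $p_i$ to $(\eu-1)/\inr_i$ and adjust $A_i$ to keep the value at $s=\inr_i$. This lowers the slope, so the line still lies above $w_i$ for $s\le\inr_i$. With $\theta_i:=p_i\inr_i\le\eu-1$ we obtain $w_i(\inr_i)=A_i(1+\theta_i)$ and
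\begin{align}
w_i(s)\le A_i(1+p_is),\quad\text{except possibly when }\theta_i=\eu-1\text{ and }s>\inr_i.
\label{eq:line}
\end{align}

\paragraph{Reduction to four inequalities}
Let $\Phi:=\exp\big(\frac2nI(X_1^n,X_2^n;Y_1^n)\big)$. Since $N_1=1+\theta_2$, the chain rule gives $\frac1nI(X_1^n;Y_1^n)=\frac12\ln\frac{\Phi}{A_2N_1}$. We claim that
\begin{subequations}
\begin{align}
\Phi&\le\Gamma'A_1A_2\,(N_1+p_1\snr_1),\label{eq:Pa}\\
\Phi&\le\Gamma A_2\,(N_1+\snr_1),\label{eq:Pb}\\
\Phi&\le\Gamma A_1\,(1+\inr_2+p_1\snr_1),\label{eq:Pc}\\
\Phi&\le1+\inr_2+\snr_1.\label{eq:Pd}
\end{align}
\end{subequations}
With $r_i:=\frac12\ln A_i+\gamma_0$, these give the four constraints in \eqref{eq:R} for $R_1-\gamma_0-\zeta$ and $\Delta=\Delta_0$. User 2 is handled in the same way. The bound \eqref{eq:Pd} is the maximum entropy bound, so three bounds remain.

\paragraph{Proof of \eqref{eq:Pb} and \eqref{eq:Pc}}
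Put $P:=1+\inr_2$, $F(s):=w_1(s\,\snr_1)$ and $O:=\sqrt s\,h_{11}X_1^n+Z^n$. Let $\mu(s)$ be the minimum mean-square error per coordinate in estimating $h_{11}X_1^n$ from $O$. The I-MMSE relation \cite{GSV} states that $F'=\mu F$. Moreover,
\begin{align*}
h(Y_1^n)=I(Y_1^n;O)+h(Y_1^n|O)\le I(X_1^n;O)+\tfrac n2\ln\big(2\pi\eu(P+\mu(s))\big).
\end{align*}
Hence $\Phi\le PF(s)+F'(s)$ for all $s>0$. Multiplying by $\eu^{Ps}$ and integrating over $[0,t/P]$ gives
\begin{align}
\Phi\le\frac{P\,w_1(t\,\snr_1/P)}{1-\eu^{-t}},\qquad t>0.
\label{eq:ode}
\end{align}
If the inequality in \eqref{eq:line} holds for user 1 at $s=\snr_1/P$, then $t=1$ gives \eqref{eq:Pc}. Otherwise $\theta_1=\eu-1$, and we take $t=P\,\inr_1/\snr_1\in(0,1)$. The convex function $t/(1-\eu^{-t})$ lies below its chord $1+t/(\eu-1)$ on $(0,1]$. Since $w_1(\inr_1)=\eu A_1$, we get
\begin{align*}
\Phi\le\eu A_1P\Big(\frac1t+\frac1{\eu-1}\Big)=\Gamma A_1(p_1\snr_1+P),
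\end{align*}
which is again \eqref{eq:Pc}. Exchanging the two inputs in the derivation of \eqref{eq:ode} gives $\Phi\le\Gamma(1+\snr_1)\,w_2\big(\inr_2/(1+\snr_1)\big)$. Here \eqref{eq:line} always applies, and \eqref{eq:Pb} follows.

\paragraph{Proof of \eqref{eq:Pa}}
Raising the noise variance to $v\ge1$ does not decrease $h(Y_1^n)$. For independent inputs, $I(X_1^n,X_2^n;Y^n)\le I(X_1^n;Y^n|X_2^n)+I(X_2^n;Y^n|X_1^n)$ for any output $Y^n$. These two facts and \eqref{eq:line} give
\begin{align*}
\Phi\le v\,w_1(\snr_1/v)\,w_2(\inr_2/v)\le A_2(v+\theta_2)\,w_1(\snr_1/v).
\end{align*}
Note that $N_1+\theta_2\le\Gamma'N_1$, because $N_1\le\eu$. If the inequality in \eqref{eq:line} holds for user 1 at $s=\snr_1/N_1$, then $v=N_1$ gives \eqref{eq:Pa}. Otherwise $\theta_1=\eu-1$, and we take $v=\snr_1/\inr_1>N_1$. Then $\Phi\le\eu A_1A_2(v+\theta_2)$ and $p_1\snr_1=(\eu-1)v$. It remains to check that $\eu(v+\theta_2)\le\Gamma'(N_1+(\eu-1)v)$. This holds at $v=N_1$, and it persists for larger $v$ because $\eu\le\Gamma'(\eu-1)$.
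\end{IEEEproof}

\section{Discrete Gaussian Inputs: Main Tool}
\label{sec:tool}

Given the inputs \eqref{eq:inputs} and real numbers $r_1,r_2$, put
\begin{align}
W_i:=\frac{\eu^{r_i}}{\sqrt{2\pi\eu}}\,U_i,\qquad Q_i:=W_i\bmod1 .
\label{eq:dither}
\end{align}
We shall use $Q_i$ as a time-sharing variable. Operationally, $Q_i$ is drawn first and is known to all nodes. Given $Q_i$, the variable $W_i$ is a discrete Gaussian on $\mathbb Z+Q_i$. On average $X_i$ is still $\mathcal N(0,1)$, so the power constraint holds. Since $h(W_i)=r_i$,
\begin{align}
H(U_i|Q_i)=r_i-h(Q_i).
\label{eq:H}
\end{align}
Thus $r_i$ plays the role of the logarithm of a constellation size, but it need not be rounded.

For real $x$, let $G_x$ be a centered Gaussian variable with $h(G_x)=-x$, and define
\begin{align*}
\D(x)&:=-h(G_x\bmod1)\ge0,\\
\Ls(t)&:=\max\{\D(t),\,t+\D(-t)\},\qquad \Psi(t):=\D(t)+\D(-t).
\end{align*}
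The function $\D$ is the capacity of the mod-$\mathbb Z$ channel with noise $G_x$ \cite{FTC}. If $O$ is jointly Gaussian with $U_i$, then $W_i$ is conditionally Gaussian with entropy $r_i-I(U_i;O)$. Therefore
\begin{align}
h(Q_i|O)=-\D\big(I(U_i;O)-r_i\big).
\label{eq:post}
\end{align}

\begin{thm}
\label{thm:tool}
For all real $x,y$,
\begin{align}
\D(x)\le\D(y)+[x-y]^+ .
\label{eq:lip}
\end{align}
The function $\Psi$ is $1$-Lipschitz, and $\D(x)-[x]^+\to0$ as $|x|\to\infty$. Moreover,
\begin{subequations}
\label{eq:num}
\begin{align}
\Ls(0)=\D(0)&<0.1039,\label{eq:num0}\\
\Ls(t)&\le0.1041+0.504\,t+0.8\,t^2,\qquad t\ge0,\label{eq:numL}\\
\Psi(t)&\le0.2081+1.6\,t^2,\qquad t\in\mathbb R.\label{eq:numP}
\end{align}
\end{subequations}
\end{thm}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:tool}]
For $y<x$ write $G_y=G_x+G$, with $G$ Gaussian and independent of $G_x$. By data processing,
\begin{align*}
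0\le\D(x)-\D(y)=I(G;G_y\bmod1)\le I(G;G_y)=x-y.
\end{align*}
This proves \eqref{eq:lip}. For $s>0$ it also shows that $\Psi(t+s)-\Psi(t)$ is a difference of two numbers in $[0,s]$. Next, let $K$ be the integer nearest to $G_x$. Then $\D(x)-x=H(K|G_x\bmod1)\le H(K)\to0$ as $x\to\infty$. The limit as $x\to-\infty$ and the estimates \eqref{eq:num} are proved in the Appendix.
\end{IEEEproof}

\section{Achievable Regions}
\label{sec:ach}

\subsection{Scheme I: One Oblivious Receiver}

Here only user 1 has a discrete component.

\begin{thm}
\label{thm:one}
For every power split and every real $r_1$, the region $\cC_1$ contains the non-negative pairs with
\begin{subequations}
\label{eq:one}
\begin{align}
R_1&\le b_1-\D(b_1-a_1-r_1),\\
R_2&\le d_2-r_1-\D(d_2-b_2-r_1),\\
R_1+R_2&\le d_1-\D(d_1-c_1-r_1)+\big[c_2-r_1-\D(c_2-a_2-r_1)\big]^+.
\end{align}
\end{subequations}
\end{thm}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:one}]
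Apply part 1) of Proposition~\ref{prop:known} to the inputs \eqref{eq:inputs} with $Q=Q_1$. At receiver 1,
\begin{align*}
I(X_1,U_2;Y_1|Q)\stackrel{\rm a)}{=}d_1-h(Q)+h(Q|Y_1)\stackrel{\rm b)}{\ge}d_1-\D(d_1-c_1-r_1).
\end{align*}
Step a) uses the Markov chain $Q\to(X_1,U_2)\to Y_1$. Step b) uses $h(Q)\le0$, \eqref{eq:post} and \eqref{eq:chain}. At receiver 2,
\begin{align*}
I(X_2;Y_2|Q)&\stackrel{\rm c)}{\ge}I(X_2,U_1;Y_2|Q)-H(U_1|Q)\\
&\stackrel{\rm d)}{=}\big(d_2-h(Q)+h(Q|Y_2)\big)-\big(r_1-h(Q)\big)\\
&=d_2-r_1-\D(d_2-b_2-r_1).
\end{align*}
Step c) uses $I(U_1;Y_2|X_2,Q)\le H(U_1|Q)$. Step d) uses \eqref{eq:H} and the fact that $Q$ is a function of $U_1$. Since $U_2$ is independent of $(U_1,Q)$, both computations can be repeated conditionally on $U_2$. They give
\begin{align*}
I(X_1;Y_1|U_2,Q)&\ge b_1-\D(b_1-a_1-r_1),\\
I(X_2;Y_2|U_2,Q)&\ge c_2-r_1-\D(c_2-a_2-r_1).
\end{align*}
The last mutual information is also non-negative, and \eqref{eq:one} follows.
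\end{IEEEproof}

\begin{cor}
\label{cor:one}
For every $\Delta\ge0$, the region $\cC_1$ is within $\Ls(\Delta)$ of $\cR(\Delta)$.
\end{cor}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:one}]
Taking $y=\pm\Delta$ in \eqref{eq:lip} shows that, for all real $u,v$,
\begin{align*}
u-\D(u-v)\ge\max\big\{\min(u,v+\Delta),\ \min(u+\Delta,v)\big\}-\Ls(\Delta).
\end{align*}
Let $(R_1,R_2)$ satisfy \eqref{eq:R}. Take $(u,v)$ equal in turn to
\begin{align*}
(b_1,\ a_1+r_1),\qquad(d_2-r_1,\ b_2),\qquad(d_1,\ c_1+r_1),\qquad(c_2-r_1,\ a_2).
\end{align*}
The maximum is then at least $R_1$, $R_2$, $R_1+r_2$ and $R_2-r_2$, respectively. Hence $(R_1-\Ls(\Delta),R_2-\Ls(\Delta))$ satisfies \eqref{eq:one}. Since $\Ls(\Delta)\ge\Delta$, Remark~\ref{rem:edge} completes the proof.
\end{IEEEproof}

\subsection{Scheme II: Two Oblivious Receivers}

Now both users have a discrete component. When the ratio of the two received lattice spacings is close to a simple fraction, different pairs of points nearly coincide. This is the obstacle pointed out in \cite{DTD}, and the source of the outage sets in \cite{DTD2}. We show that every harmful ratio lies in a short interval whose two ends are harmless, and we time-share between these ends. The change of integer basis below is of the kind used in compute-and-forward \cite{OEN}, but it enters only the analysis.

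\begin{thm}
\label{thm:two}
Let $\Delta\ge0$ and $\epsilon\ge\max\{\Delta,0.072\}$, and define $\omega$ by $\sinh2\omega=\frac12\eu^{-2\epsilon}$. Then $\cC_2$ is within
\begin{align}
\delta:=0.2081+1.6\max\{\epsilon^2,\ \omega^2+\Delta^2\}
\end{align}
of $\cR(\Delta)$.
\end{thm}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:two}]
Let $(R_1,R_2)$ satisfy \eqref{eq:R}. For a real shift $\xi$, use \eqref{eq:dither} with the parameters $r_1^\xi:=r_1+\xi$ and $r_2^\xi:=r_2-\xi$. Write $W=(W_1,W_2)$ and $Q=(Q_1,Q_2)$, and put $f_i(\xi):=-h(Q|Y_i)$. The inputs are independent given $Q$. As in the proof of Theorem~\ref{thm:one},
\begin{align}
I(X_i;Y_i|Q)&\ge I(X_i,U_j;Y_i|Q)-H(U_j|Q_j)\notag\\
&=\big(d_i-h(Q_1)-h(Q_2)-f_i(\xi)\big)-\big(r_j^\xi-h(Q_j)\big)\notag\\
&\ge d_i-r_j^\xi-f_i(\xi).
\label{eq:tin}
\end{align}
In the next four steps we fix receiver $i$ and drop its index where convenient.

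\setcounter{paragraph}{0}
\paragraph{A bound for each integer direction}
Let $\Sigma$ be $2\pi\eu$ times the conditional covariance matrix of $W$ given $Y_i$ at $\xi=0$. It is positive definite. For a primitive vector $k\in\mathbb Z^2$, that is, one with coprime entries, put
\begin{align*}
x_\xi(k)&:=-h(k\cdot W|Y_i)=-\tfrac12\ln\big(k_1^2\Sigma_{11}\eu^{2\xi}+2k_1k_2\Sigma_{12}+k_2^2\Sigma_{22}\eu^{-2\xi}\big),\\
T&:=-h(W|Y_i)=-\tfrac12\ln\det\Sigma=d_i-a_i-r_1-r_2 .
\end{align*}
The number $T$ does not depend on $\xi$. Write $T^+:=[T]^+$.

Complete $k$ to a basis $k,k'$ of $\mathbb Z^2$. This change of basis preserves entropy both on $\mathbb R^2$ and modulo $1$. Hence
\begin{align*}
h(Q|Y_i)&\ge h(k\cdot W\bmod1\,|\,Y_i)+h(k'\cdot W\bmod1\,|\,k\cdot W,Y_i)\\
&=-\D(x_\xi(k))-\D(T-x_\xi(k)).
\end{align*}
If $y$ lies between $0$ and $T$, then $[y]^++[T-y]^+=T^+$. Two applications of \eqref{eq:lip} thus give
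\begin{align}
f(\xi)\le T^++\Psi\big(x_\xi(k)-y\big)\quad\text{for all primitive $k$ and all $y$ between $0$ and $T$}.
\label{eq:key}
\end{align}
In particular, $y=T^+$ is allowed.

\paragraph{The target}
By \eqref{eq:chain}, the constraint \eqref{eq:R} for user $i$ reads $R_i\le d_i-r_j-\varphi(0)$, where
\begin{align*}
\varphi(\xi):=\max\{T^+,\ x_\xi(1,0)-\Delta,\ x_\xi(0,1)-\Delta\}.
\end{align*}
We have $x_\xi(1,0)=x_0(1,0)-\xi$ and $x_\xi(0,1)=x_0(0,1)+\xi$. Their sum is at most $T$, because $\det\Sigma\le\Sigma_{11}\Sigma_{22}$. So the interval
\begin{align*}
J:=[\,x_0(1,0)-\Delta-T^+,\ T^++\Delta-x_0(0,1)\,]
\end{align*}
is not empty, and $\varphi(\xi)=T^++\operatorname{dist}(\xi,J)$.

\paragraph{Points outside the interior of $J$}
Let $\xi_0$ be such a point. We show that \emph{every} finitely valued random variable $\eta$ with $\E\eta=0$ and $\E\eta^2\le\omega^2$ satisfies
\begin{align}
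\E f(\xi_0+\eta)\le\varphi(\xi_0)+\delta .
\label{eq:goal}
\end{align}
Suppose that $\xi_0\le\min J$; the other side is symmetric. Then $x_{\xi_0}(1,0)=T^++\Delta+\operatorname{dist}(\xi_0,J)$. By \eqref{eq:key} with $k=(1,0)$ and $y=T^+$, and because $\Psi$ is $1$-Lipschitz,
\begin{align*}
f(\xi_0+\eta)\le\varphi(\xi_0)+\Psi(\Delta-\eta).
\end{align*}
By \eqref{eq:numP}, $\E\Psi(\Delta-\eta)\le0.2081+1.6(\Delta^2+\omega^2)\le\delta$.

\paragraph{Points of $J$}
Let $\xi_0\in J$. We show that \emph{some} such $\eta$ satisfies \eqref{eq:goal}. Let $k$ maximize $x_{\xi_0}(k)$ over primitive vectors. By Hermite's bound, a positive definite form on $\mathbb R^2$ with matrix $\Sigma$ takes a value at most $\sqrt{(4/3)\det\Sigma}$ at some non-zero integer vector. Since the shift preserves the determinant,
\begin{align*}
x_{\xi_0}(k)\ge\tfrac T2-\tfrac14\ln\tfrac43\ge\tfrac T2-\epsilon .
\end{align*}
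If also $x_{\xi_0}(k)\le T^++\epsilon$, then $x_{\xi_0}(k)$ is within $\epsilon$ of some $y$ between $0$ and $T$. In that case $\eta=0$ works, by \eqref{eq:key} and \eqref{eq:numP}.

Suppose instead that $x_{\xi_0}(k)>T^++\epsilon$. Since $\xi_0\in J$ and $\epsilon\ge\Delta$, we must have $k_1k_2\ne0$. With $M:=\sqrt{\Sigma_{11}\Sigma_{22}}$, there are then a point $\xi_*$ and a fixed sign such that
\begin{align*}
\eu^{-2x_\xi(k)}=2|k_1k_2|\big(M\cosh2(\xi-\xi_*)\pm|\Sigma_{12}|\big).
\end{align*}
Thus $\{\xi:x_\xi(k)>T^++\epsilon\}$ is an interval $(\xi_*-\omega',\xi_*+\omega')$ that contains $\xi_0$. At its ends,
\begin{align*}
\eu^{-2T^+-2\epsilon}&\ge2\big(M\cosh2\omega'-|\Sigma_{12}|\big)\\
&\ge2\sqrt{M^2-\Sigma_{12}^2}\,\sinh2\omega'=2\eu^{-T}\sinh2\omega' .
\end{align*}
The second inequality is Cauchy--Schwarz for the vectors $\big(|\Sigma_{12}|,\sqrt{M^2-\Sigma_{12}^2}\big)$ and $(1,\sinh2\omega')$. Since $T\le2T^+$, we get $\omega'\le\omega$.

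Let $\xi_0+\eta$ take the two values $\xi_*\pm\omega'$ and have mean $\xi_0$. Then $\E\eta^2\le\omega^2$. At both values $x_\xi(k)=T^++\epsilon$, so \eqref{eq:key} gives $f\le T^++\Psi(\epsilon)\le\varphi(\xi_0)+\delta$.

\paragraph{Serving both receivers}
Call $\xi_0$ \emph{good} if some finitely valued $\xi$ with mean $\xi_0$ satisfies $\E f_i(\xi)\le\varphi_i(\xi_0)+\delta$ for $i=1,2$.

Suppose that $\xi_0$ is outside the interior of one of the two intervals, say $J_2$. If $\xi_0\in J_1$, choose $\eta$ by step d) for receiver 1; step c) shows that it also serves receiver 2. If $\xi_0\notin J_1$, step c) with $\eta=0$ serves both. So $\xi_0$ is good.

Every other point is interior to $J_1\cap J_2$. It is a convex combination of the two ends of this interval, and these are good by the previous case. Both $\varphi_i$ are constant on $J_1\cap J_2$, so the point is good as well.

In particular $0$ is good. Take the corresponding $\xi$ and use $(\xi,Q_1,Q_2)$ as the time-sharing variable. Averaging \eqref{eq:tin} gives
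\begin{align*}
I(X_i;Y_i|\xi,Q)\ge d_i-r_j-\varphi_i(0)-\delta\ge R_i-\delta .
\end{align*}
Since $\delta\ge0.2081+1.6\Delta^2\ge\Delta$, part 2) of Proposition~\ref{prop:known} and Remark~\ref{rem:edge} complete the proof.
\end{IEEEproof}

\section{High SNR Performance}
\label{sec:high}

In strong interference the classical capacity region is known \cite{HK,Sato}:
\begin{align}
\cC_0:\quad 0\le R_i\le\mug(\snr_i),\qquad R_1+R_2\le\mug(\snr_i+\inr_j),\qquad i=1,2.
\label{eq:strong}
\end{align}
One oblivious receiver costs the symmetric channel no generalized degrees of freedom \cite[Theorem 13]{DTD}. The next result shows that it can nevertheless cost about a tenth of a bit.

\begin{thm}
\label{thm:high}
Let $\snr_1=\snr_2=\snr\to\infty$ and $\inr_1=\inr_2=\inr=\snr^\alpha$, with $1<\alpha<2$. Then
\begin{align*}
0.096\ \text{bit}\ \le\ \liminf\gap_1\ \le\ \limsup\gap_1\ \le\ 0.105\ \text{bit}.
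\end{align*}
\end{thm}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:high}]
Put $b:=\mug(\snr)$, $c:=\mug(\inr)$ and $d:=\mug(\snr+\inr)$. The dominant corners of \eqref{eq:strong} are $(b,d-b)$ and $(d-b,b)$. In the limit, $d-c\to0$, $d-b\to\infty$ and $2b-d\to\infty$.

\setcounter{paragraph}{0}
\paragraph{Achievability}
Let $t:=0.0725$, which is less than $0.105$ bit. By \eqref{eq:numL}, $\Ls(t)\le2t$, so $\D(-t)\le t$ and $\D(t)\le2t$. Use Theorem~\ref{thm:one} with $p_1=p_2=0$, and evaluate it with the limits in Theorem~\ref{thm:tool}. For $r_1=b+t$, the single-rate bounds are $b-\D(-t)$ and $d-b-t-o(1)$. For $r_1=d-b-t$, they are $d-b-t-o(1)$ and $b+t-\D(t)$. In both cases the sum-rate bound is at least $d-o(1)$. Both corners are thus reached to within $t+o(1)$, and convexity gives the rest of the region.

\paragraph{Converse}
Fix a distribution as in part 3) of Proposition~\ref{prop:known}, and a pair in the corresponding set. Put $\Lambda:=I(X_1;Y_2|X_2,Q)$. Then
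\begin{align}
R_2\le I(X_1,X_2;Y_2|Q)-\Lambda\le d-\Lambda .
\label{eq:c2}
\end{align}
We bound $R_1$ in terms of $\Lambda$ by splitting the noise density into a flat part and a peak. Let $\nu:=\snr/\inr\to0$, and write $Z_1=\sqrt\nu\,Z'+\sqrt{1-\nu}\,Z''$ with independent standard Gaussians $Z',Z''$. Let $\phi$ be their density and let $\tau:=1.4$. Draw a binary variable $B$ from $Z''$ alone, with $\mathbb P[B=0|Z''=z]=\min\{1,\phi(\tau)/\phi(z)\}$. Then
\begin{align*}
\beta:=\mathbb P[B=0]=2\tau\phi(\tau)+2\int_\tau^\infty\phi(z)\,dz .
\end{align*}
Given $B=0$, the density of $Z''$ is $\min\{\phi,\phi(\tau)\}/\beta$. Direct integration gives
\begin{align*}
h(Z''|B=0)=\tfrac12\ln(2\pi\eu)+\chi,\qquad\chi:=\ln\beta+\tau^3\phi(\tau)/\beta .
\end{align*}

Since $B$ is independent of $(X_1,Q)$, we have $R_1\le I(X_1;h_{11}X_1+Z_1|Q,B)$. Given $B=1$, the output is a degraded version of $h_{11}X_1+\sqrt\nu\,Z'$. That channel has signal-to-noise ratio $\inr$, so the mutual information is at most $\Lambda$. Given $B=0$, the mutual information is at most
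\begin{align*}
\tfrac12\ln\Big(2\pi\eu\big(\snr+1+\E[(Z'')^2|B=0]\big)\Big)-h\big(\sqrt{1-\nu}\,Z''\,\big|\,B=0\big)=b-\chi+o(1),
\end{align*}
where the $o(1)$ term does not depend on the input distribution. Hence $R_1\le(1-\beta)\Lambda+\beta(b-\chi)+o(1)$. With \eqref{eq:c2}, every pair in $\cC_1$ satisfies
\begin{align*}
R_1+(1-\beta)R_2\le(1-\beta)d+\beta(b-\chi)+o(1).
\end{align*}
Some pair in $\cC_1$ has $R_1\ge b-\gap_1$ and $R_2\ge d-b-\gap_1$. Therefore $\gap_1\ge\beta\chi/(2-\beta)-o(1)$. Numerically, $\phi(\tau)\approx0.149727$, $\beta\approx0.58075$ and $\beta\chi\approx0.09525$. So $\beta\chi/(2-\beta)>0.067$, which is more than $0.096$ bit.
\end{IEEEproof}

\section{Finite SNR Performance}
\label{sec:finite}

We can now prove the main result.

\begin{thm}
\label{thm:main}
For all real channel gains,
\begin{align*}
\gap_1<0.42\ \text{bit},\qquad\gap_2<0.57\ \text{bit}.
\end{align*}
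In strong interference,
\begin{align*}
\gap_1<0.15\ \text{bit},\qquad\gap_2<0.37\ \text{bit}.
\end{align*}
None of these four constants can be replaced by a number below $0.096$.
\end{thm}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
\setcounter{paragraph}{0}
\paragraph{Arbitrary gains}
Combine Proposition~\ref{prop:outer} with Corollary~\ref{cor:one} and let $\zeta\to0$. By \eqref{eq:numL},
\begin{align*}
\gap_1\le\gamma_0+\Ls(\Delta_0)<0.1225+0.1672=0.2897<0.42\ln2 .
\end{align*}
For two oblivious receivers, use Theorem~\ref{thm:two} with $\Delta=\Delta_0$ and $\epsilon=0.2$. Then $\omega<0.165$ and $\omega^2+\Delta_0^2<\epsilon^2$, so
\begin{align*}
\gap_2\le\gamma_0+\delta<0.1225+0.2721=0.3946<0.57\ln2 .
\end{align*}

\paragraph{Strong interference}
Let $(R_1,R_2)$ satisfy \eqref{eq:strong}. Take $p_1=p_2=0$ and $r_i=R_i$. Then $a_i=0$, $b_i=\mug(\snr_i)$ and $d_i=\mug(\snr_i+\inr_j)$. Also $c_i=\mug(\inr_j)\ge\mug(\snr_j)\ge R_j$. So \eqref{eq:R} holds with $\Delta=0$, and $\cC_0\subseteq\cR(0)$. Corollary~\ref{cor:one} and \eqref{eq:num0} give $\gap_1<0.1039<0.15\ln2$. In Theorem~\ref{thm:two} take $\Delta=0$ and $\epsilon=\frac14\ln2$, for which $\omega=\epsilon$. This gives $\gap_2<0.2562<0.37\ln2$.

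\paragraph{Lower bound}
The channels in Theorem~\ref{thm:high} have strong interference, and $\gap_2\ge\gap_1$.
\end{IEEEproof}

\begin{rem}
The gap in \cite[Theorem 14]{DTD} is measured from the outer bound of \cite{ETW} for the symmetric channel. That bound has the form in Remark~\ref{rem:HK}, with $a_i,b_i,c_i,d_i$ replaced by
\begin{align*}
[\mug(\snr)-\mug(\inr)]^+,\quad\mug(\snr),\quad\mug\Big(\inr+\frac{\snr}{1+\inr}\Big),\quad\mug(\snr+\inr).
\end{align*}
For $p_1=p_2=1/(1+\inr)$ we have $N_i\le2$, so each of these numbers exceeds its counterpart by at most $1/2$ bit. The outer bound, shifted down by $1/2$ bit per user, thus lies in $\cR(0)$. It follows that $\cC_1$ is within $0.65$ bit, and $\cC_2$ within $0.87$ bit, of the same region for which \cite{DTD} obtained $3.34$ bits.
\end{rem}

\section{Conclusion}
\label{sec:concl}

On every real two-user Gaussian interference channel, one oblivious receiver costs less than half a bit per user. The worst-case cost lies between $0.096$ and $0.42$ bit, and between $0.096$ and $0.15$ bit in strong interference. With two oblivious receivers, single-letter inputs and treating interference as noise come within $0.57$ bit of the classical capacity region.

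We have not determined the exact worst-case constants. In particular, we do not know whether two oblivious receivers always cost at most half a bit. Our schemes use the time sharing that the model allows, and we make no claim about the same constants without it.

\appendix[Numerical Estimates in Theorem~\ref{thm:tool}]

Put $\lambda:=(2\pi/\eu)\,\eu^{-2x}$, $z:=\eu^{-\lambda}$ and $q:=\sqrt z$. We start from the classical series for the entropy of a wrapped Gaussian. By Poisson summation and Jacobi's triple product, the density of $G_x\bmod1$ is
\begin{align*}
\vartheta(u)=\sum_{k\in\mathbb Z}q^{k^2}\cos2\pi ku=\prod_{m\ge1}(1-q^{2m})\big(1+2q^{2m-1}\cos2\pi u+q^{4m-2}\big).
\end{align*}
Expanding the logarithm of the product gives
\begin{align*}
\ln\vartheta(u)=\sum_{k\ge1}\frac{2(-1)^{k+1}q^k\cos2\pi ku-q^{2k}}{k(1-q^{2k})}.
\end{align*}
Integrating against $\vartheta$, we obtain
\begin{align*}
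\D(x)=\sum_{k\ge1}\frac{2(-1)^{k+1}z^{k(k+1)/2}-z^k}{k(1-z^k)}.
\end{align*}

Let $x\le1/4$, so that $z<0.2462$. The first two terms of the series add up to $z+\frac{z^2}{2}+\frac{z^4}{2(1-z^2)}$, and the last summand is at most $\frac2{15}z^3$. The third term is at most $-0.32z^3$, and all later terms are negative. Hence
\begin{align}
\D(x)\le z+\frac{z^2}2-\frac{z^3}6,\qquad x\le\frac14 .
\label{eq:series}
\end{align}
In particular $\D(x)\to0$ as $x\to-\infty$. At $x=0$ we have $z\approx0.099117$, and \eqref{eq:num0} follows.

Let $\overline\D(x):=z+z^2/2$. Then $\overline\D(0)\approx0.104029$, and $\overline\D'(x)=2\lambda(z+z^2)$ gives $\overline\D'(0)\approx0.5036$. Also
\begin{align*}
\overline\D''(x)=4\psi(\lambda)+2\psi(2\lambda),\qquad\psi(s):=s(s-1)\eu^{-s}.
\end{align*}
The function $\psi$ is non-positive on $[0,1]$. It increases on $[1,(3+\sqrt5)/2]$ to a maximum below $0.3091$, and then decreases. Bounding the two terms separately on five intervals gives
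\begin{align*}
\begin{array}{c|ccccc}
\lambda&(0,1.8]&[1.8,2]&[2,2.15]&[2.15,2.3]&[2.3,\infty)\\\hline
\overline\D''\le&1.571&1.595&1.592&1.585&1.570
\end{array}
\end{align*}
So $\overline\D''<1.6$ everywhere. By \eqref{eq:series} and Taylor's formula,
\begin{align}
\D(x)\le\overline\D(0)+\overline\D'(0)\,x+0.8\,x^2
\label{eq:quad}
\end{align}
for $x\le1/4$.

For $x\ge1/4$, note that \eqref{eq:series} gives $\D(1/4)<0.275$. By \eqref{eq:lip},
\begin{align*}
\D(x)\le x+0.025\le0.104+0.5\,x+0.8\,x^2 .
\end{align*}
Thus \eqref{eq:quad} holds for all real $x$. Evaluating it at $x=\pm t$ gives \eqref{eq:numL} and \eqref{eq:numP}.

\end{document}
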